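\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\demph}[1]{\textsl{#1}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Higher convexity via traces]{Higher convexity for complements of\\
 nonarchimedean amoebas via traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Nisse and Sottile proved that the complement of the nonarchimedean amoeba of a
 variety of codimension $k{+}1$ over the complex Puiseux field is weakly
 $k$-convex, and that it is $k$-convex when the variety is a complete
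 intersection.
 We give a short direct proof that uses neither complex amoebas nor their limits.
 It yields $k$-convexity for every variety, over any algebraically closed,
 nontrivially valued field of characteristic zero.
 The main tool is the trace of a function along a generic monomial projection.
\end{abstract}

\maketitle

The complement of a tropical hypersurface in $\R^n$ is a disjoint union of convex
open sets, on each of which one term of the defining polynomial $g$ dominates the
others.
The complement of the amoeba of a complex hypersurface also has convex components,
and these correspond to the Laurent expansions of $1/g$~\cite[Ch.~6, Cor.~1.6]{GKZ}.

In higher codimension, the appropriate notion is due to
Gromov~\cite[\S$\tfrac12$]{Gromov}.
Call an open set $X\subset\R^n$ \demph{$k$-convex} when
\[
   \iota_k\ \colon\ \widetilde{H}_k(L\cap X;\Z)\ \longrightarrow\
   \widetilde{H}_k(X;\Z)
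\]
has trivial kernel for every affine $(k{+}1)$-plane $L$.
Henriques~\cite{He04} conjectured this property for the complement of the amoeba
of a variety of codimension $k{+}1$ in $(\C^\times)^n$.
He proved that such a complement is \demph{weakly $k$-convex}, meaning that the
kernel contains no positive class.
The conjecture for complete intersections is a theorem of Bushueva and
Tsikh~\cite{BT12}.

Nisse and Sottile made the same conjecture for tropical varieties.
Their main theorem~\cite[Thm.~3.2]{NS} concerns the nonarchimedean amoeba of a
variety $V$ of codimension $k{+}1$ over the complex Puiseux field: its complement
is weakly $k$-convex, and is $k$-convex if $V$ is a complete intersection.
They use a theorem of Katz to replace $V$ by a family of complex varieties and a
theorem of Jonsson~\cite{J16} to write the nonarchimedean amoeba as a limit of
amoebas.
They then carry the theorems of Henriques and of Bushueva and Tsikh through this
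limit.
The conjecture also holds for smooth tropical varieties, by work of Adiprasito and
Bj\"orner~\cite{ABj}.
For arbitrary positively weighted balanced complexes, Adiprasito and
Babaee~\cite{AB19} proved a local version and showed that the conjecture itself is
false.

We prove the theorem of Nisse and Sottile without any of these results, and with
no need for the complete intersection hypothesis.
The idea is to project $V$ to a torus of the same dimension and to sum a Laurent
polynomial $f$ over those points of a fiber whose valuations lie in a given facet
$\sigma$ of the nonarchimedean amoeba.
This sum is a Laurent series $F_\sigma$, and $\sum F_\sigma\,\sigma$ is a cycle.
A class in the kernel of $\iota_k$ has linking number zero with this cycle.
Taking $f$ to vanish at all but one point of a fiber then shows that the class is
zero.

Several ingredients are borrowed.
Generic monomial projections go back to Bieri and Groves~\cite{BG84}, and for
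$f=1$ our sums count points, as in the multiplicity formula of Sturmfels and
Tevelev~\cite{ST08}.
Perturbing $L$ is the idea of Henriques' moving lemma~\cite[Lemma~3.6]{He04}.
Linking with cycles that come from the variety appears for complex amoebas
in~\cite{He04,Mi04}, and function theory was used in~\cite{BT12} to reach classes
that are not positive.
We isolate part of a fiber with a Cauchy kernel, as in the classical proof of the
Weierstrass preparation theorem.

Section~\ref{S:background} collects the standard facts that we use.
Section~\ref{S:traces} expands the sums over fibers in Laurent series, and
Section~\ref{S:main} contains the theorem and its proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{S:background}

We recall two textbook theorems on tropical varieties, two properties of Laurent
series, and two properties of winding numbers.

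\subsection{Tropical varieties}
Throughout, $\K$ is an algebraically closed field of characteristic zero with a
nontrivial valuation $\nu\colon\K\to\R\cup\{\infty\}$, for example the complex
Puiseux field.
Its value group $G$ is dense in $\R$ and its residue field is infinite.
A \demph{variety} is a Zariski closed set $V\subset(\K^\times)^n$, with its reduced
structure, whose components all have the same dimension.
Its \demph{nonarchimedean amoeba} $\scrT(V)$ is the closure of $\nu(V)$ in $\R^n$,
where $\nu$ is applied to each coordinate.
For a nonzero Laurent polynomial $g=\sum c_ax^a$, let $\trop(g)$ be the set of
$w\in\R^n$ at which $\min_a(\nu(c_a)+a\cdot w)$ is attained more than once.
This set is closed and nowhere dense.

\begin{proposition}[{Kapranov's Theorem~\cite[Thm.~3.1.3]{MaSt}}]\label{P:Kapranov}
 If $H\subset(\K^\times)^n$ is the zero set of $g$, then $\scrT(H)=\trop(g)$.
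 If $g$ is irreducible and $w\in\trop(g)\cap G^n$, then $H\cap\nu^{-1}(w)$ is
 Zariski dense in $H$.
\end{proposition}

\begin{proposition}[{Bieri--Groves~\cite{BG84}, \cite[Thm.~3.3.5]{MaSt}}]\label{P:BG}
 If $V$ has dimension $d$, then $\scrT(V)$ is the support of a finite polyhedral
 complex of pure dimension $d$.
\end{proposition}

For reducible $V$, apply the cited theorem to each component and take a common
refinement.
The polyhedra of dimension $d$ are the \demph{facets} of the complex.

\subsection{Laurent series}
A \demph{Laurent series} is a formal sum $\sum_{a\in\Z^m}c_az^a$ with coefficients
in the completion of $\K$.
It \demph{converges} at $z\in(\K^\times)^m$ if, for each $N$, only finitely many of
its terms have valuation less than $N$ there.
It converges \demph{over} $U\subset\R^m$ if it converges at every point of
$\nu^{-1}(U)$.
Convergent series may be freely rearranged and multiplied.

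\begin{lemma}\label{L:Laurent}
 Let $U\subset\R^m$ be nonempty, open, and convex.
 \begin{enumerate}
  \item Two Laurent series that converge over $U$ to the same function are equal.
  \item Let $R$ be a regular function on a nonempty Zariski open set
   $\Omega\subset(\K^\times)^m$.
   If $\nu(R)$ is bounded below on $\Omega\cap\nu^{-1}(u)$ for each $u\in U$, then
   some Laurent series converges over $U$ and has sum $R$ on
   $\Omega\cap\nu^{-1}(U)$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) Suppose that their difference $F$ is not the zero series.
 After scaling the variables and $F$, we have $0\in U$ and the least valuation of a
 coefficient of $F$ is zero.
 Then $F$ reduces to a nonzero Laurent polynomial over the residue field.
 That field is infinite, so $F(z)\neq0$ for some $z$ with $\nu(z)=0$.

 (2) Write $R=P/Q$ with $P$ and $Q$ coprime Laurent polynomials, and let $g$ be an
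 irreducible factor of $Q$.
 Suppose that $\trop(g)$ meets $U$.
 By Proposition~\ref{P:Kapranov}, $g$ has a zero $y$ with $\nu(y)\in U$ and
 $P(y)\neq 0$.
 Let $z$ tend to $y$ along a line that meets $\Omega$.
 Eventually $z\in\Omega$ and $\nu(z)=\nu(y)$, while $\nu(R(z))\to-\infty$, against
 our hypothesis.

 Thus $\trop(g)$ misses the connected set $U$, so a single term of $g$ has strictly
 least valuation on all of $\nu^{-1}(U)$.
 That is, $g=cz^a(1-h)$, where every term of $h$ has positive valuation on
 $\nu^{-1}(U)$.
 Collecting terms in $c^{-1}z^{-a}(1+h+h^2+\dotsb)$ gives a Laurent series that
 converges to $1/g$ over $U$.
 Now multiply $P$ by these series, one for each factor of $Q$.
\end{proof}

\subsection{Higher convexity}
Let $L$ be an oriented affine $(k{+}1)$-plane, $Y\subset L$ a closed set, and
$\gamma$ a reduced $k$-cycle in $L\smallsetminus Y$.
The \demph{winding number} $\wind(\gamma,p)$ about $p\in Y$ is the class of $\gamma$
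in $\widetilde{H}_k(L\smallsetminus\{p\})=\Z$.
As $\widetilde{H}_k(L\smallsetminus Y)=H_{k+1}(L,L\smallsetminus Y)$, the following
is a case of~\cite[Thm.~VI.7.8]{Bredon}.

\begin{proposition}\label{P:winding}
 If $\wind(\gamma,p)=0$ for all $p\in Y$, then $[\gamma]=0$ in
 $\widetilde{H}_k(L\smallsetminus Y)$.
\end{proposition}

A class is \demph{positive} if it is nonzero and has no negative winding number.
In particular, $k$-convexity implies weak $k$-convexity.

Let $\scrT\subset\R^n$ be a finite polyhedral complex of pure dimension
$d=n{-}k{-}1$ with oriented facets, and set $\scrT^c:=\R^n\smallsetminus\scrT$.
A sum $\sum F_\sigma\,\sigma$ of facets with coefficients in an abelian group is a
\demph{cycle} if $\sum_{\sigma\supset\tau}\pm F_\sigma=0$ for each polyhedron $\tau$
of dimension $d{-}1$, where the sign records the orientation that $\sigma$ induces
on $\tau$.
Since facets may be unbounded, this is a locally finite (Borel--Moore) cycle in
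$\R^n$.

\begin{lemma}\label{L:linking}
 Let $\sum F_\sigma\,\sigma$ be a cycle.
 Suppose that each point $q\in L\cap\scrT$ is interior to a facet $\sigma(q)$, and
 that these intersections are transverse and all have the same sign.
 If a $k$-cycle $\gamma$ in $L\cap\scrT^c$ bounds in $\scrT^c$, then
 \[
    \sum_{q\in L\cap\scrT}\wind(\gamma,q)\,F_{\sigma(q)}\ =\ 0\,.
 \]
\end{lemma}

\begin{proof}
 Write $\gamma=\partial\beta=\partial Z$ with $\beta$ a chain in $L$ and $Z$ a chain
 in $\scrT^c$.
 The compact cycle $\beta-Z$ bounds in $\R^n$, so its intersection number with
 $\sum F_\sigma\,\sigma$ is zero.
 The chain $Z$ contributes nothing to this number, and $\beta$ covers each
 $q\in L\cap\scrT$ with degree $\wind(\gamma,q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial traces}\label{S:traces}

Let $V\subset(\K^\times)^n$ be a variety of dimension $d\geq1$, and give
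$\scrT:=\scrT(V)$ a polyhedral structure as in Proposition~\ref{P:BG}.
Write $\pi$ for the projection to the first $d$ coordinates, both on $(\K^\times)^n$
and on $\R^n$.
We assume that
\begin{equation}\label{Eq:generic}
   \pi \text{ is injective on each facet of } \scrT\,.
\end{equation}
Then $\pi$ maps each facet homeomorphically onto a closed $d$-dimensional polyhedron
in $\R^d$, and $\pi\colon\scrT\to\R^d$ has finite fibers.

As $\dim V=d$ and $\K$ has characteristic zero, there is a nonzero Laurent
polynomial $\Delta$ such that $\pi\colon V\to(\K^\times)^d$ is finite and \'etale
over $\{\Delta\neq0\}$.
Write $V_z$ for the fiber over $z$.
Call $u\in\R^d$ \demph{general} if it lies neither in $\trop(\Delta)$ nor in the
image of a polyhedron of $\scrT$ of dimension less than $d$.
The general points form a dense open set.
If $\nu(z)$ is general, then $\Delta(z)\neq0$, and for each $x\in V_z$ the point
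$\nu(x)$ lies in exactly one facet.

Fix a Laurent polynomial $f$ on $(\K^\times)^n$.
For a facet $\sigma$ and for $\nu(z)$ general, define the \demph{partial trace}
\[
   S_\sigma(z)\ :=\ \sum_{x\in V_z,\ \nu(x)\in\sigma} f(x)\,.
\]
For example, let $V$ be the plane curve $z=y-y^2$ and let $f=y$.
Then $\scrT$ has two rays over $u>0$, with partial traces $z+z^2+2z^3+\dotsb$ and
$1-z-z^2-2z^3-\dotsb$.
Their sum $1$ is the partial trace of the third ray, which lies over $u<0$.

\begin{lemma}\label{L:local}
 For each $w\in\scrT$ there are an open ball $U_w$ centered at $\pi(w)$ and a
 Laurent series $F_w$ converging over $U_w$ such that
 \[
    F_w(z)\ =\ \sum_{\sigma\ni w}S_\sigma(z)
    \qquad\text{whenever $\nu(z)\in U_w$ is general.}
 \]
\end{lemma}

\begin{proof}
 Choose $a\in\Z^n$ with $|a\cdot w'-a\cdot w|>2$ for each of the finitely many other
 points $w'$ of $\scrT$ over $\pi(w)$, and set $\lambda:=a\cdot w$.
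 As $\pi$ is a closed embedding on each facet, we may take $U_w$ so small that for
 every facet $\sigma$ and every $v\in\sigma$ with $\pi(v)\in U_w$,
 \begin{equation}\label{Eq:gap}
    |a\cdot v-\lambda|<1\ \text{ if } w\in\sigma\,,
    \qquad\text{and}\qquad
    |a\cdot v-\lambda|>2\ \text{ if } w\notin\sigma\,.
 \end{equation}
 Let $\Omega\subset(\K^\times)^{d+1}$ be the Zariski open set of those $(z,t)$ with
 $\Delta(z)\neq0$ and $t\neq x^a$ for all $x\in V_z$.
 The function
 \[
    R(z,t)\ :=\ \sum_{x\in V_z} f(x)\,\frac{t}{t-x^a}
 \]
 is regular on $\Omega$, being the trace of a regular function along a finite
 \'etale map.

 Let $I$ be either of the intervals $I_-:=(\lambda{-}2,\lambda{-}1)$ and
 $I_+:=(\lambda{+}1,\lambda{+}2)$.
 Suppose that $\Delta(z)\neq 0$ and $\nu(z,t)\in U_w\times I$.
 For $x\in V_z$, the number $\nu(x^a)=a\cdot\nu(x)$ is not in $I$, by~\eqref{Eq:gap}.
 Thus $\nu(t-x^a)\leq\nu(t)$, so that $(z,t)\in\Omega$ and
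 $\nu(R(z,t))\geq\min_x\nu(f(x))$.
 This minimum has a lower bound that depends only on $\nu(z)$, because $\nu(x)$ lies
 in the finite fiber of $\scrT$ over $\nu(z)$.
 By Lemma~\ref{L:Laurent}(2), $R$ has a Laurent expansion over $U_w\times I$.
 Let $R_I$ be the coefficient of $t^0$ in this expansion.
 It is a Laurent series in $z$ that converges over $U_w$.

 Now fix $z$ with $\nu(z)\in U_w$ general.
 For $\nu(t)\in I$ and $x\in V_z$ we have
 \[
    \frac{t}{t-x^a}\ =\
    \begin{cases}
      \phantom{-}\sum_{j\geq0}(x^a/t)^j&\text{if $\nu(x^a)$ lies to the right of $I$,}\\[3pt]
      -\sum_{j\geq1}(t/x^a)^j&\text{if $\nu(x^a)$ lies to the left of $I$.}
    \end{cases}
 \]
 By Lemma~\ref{L:Laurent}(1) in the variable $t$, we may compare constant terms.
 This shows that $R_I(z)$ is the sum of $f(x)$ over those $x\in V_z$ with $\nu(x^a)$
 to the right of $I$.
 By~\eqref{Eq:gap}, $\nu(x^a)$ lies between $I_-$ and $I_+$ exactly when the facet
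 containing $\nu(x)$ also contains $w$.
 We may therefore take $F_w:=R_{I_-}-R_{I_+}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements of nonarchimedean amoebas}\label{S:main}

When~\eqref{Eq:generic} holds, orient each facet so that its projection to $\R^d$
preserves orientation.
The partial traces then form a cycle.
We derive this from Lemma~\ref{L:local} at the end of the section.

\begin{lemma}\label{L:cycle}
 Assume~\eqref{Eq:generic} and let $f$ be a Laurent polynomial.
 There is a cycle $\sum F_\sigma\,\sigma$ whose coefficients are Laurent series, such
 that $F_\sigma$ converges at $z$ to $S_\sigma(z)$ whenever $\nu(z)$ is a general
 point of $\pi(\sigma)$.
\end{lemma}

This is all that the theorem requires.

\begin{theorem}\label{T:main}
 If $V\subset(\K^\times)^n$ is any variety of codimension $k{+}1$, then the
 complement of its nonarchimedean amoeba $\scrT$ is $k$-convex.
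\end{theorem}

\begin{remark}
 For $\K$ the complex Puiseux field, Theorem~\ref{T:main} contains both assertions
 of~\cite[Thm.~3.2]{NS}.
 It does not conflict with the counterexamples of Adiprasito and Babaee~\cite{AB19},
 which are balanced fans built combinatorially.
 Our cycles come from functions on $V$, and the theorem shows that the supports of
 those fans are not nonarchimedean amoebas over $\K$.
\end{remark}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 Set $d:=\dim V=n{-}k{-}1$.
 If $d=0$, then $\iota_k$ is the identity, so let $d\geq1$.
 Suppose that $\iota_k$ is not injective for some plane $L$.
 By Proposition~\ref{P:winding}, there are a $k$-cycle $\gamma$ in $L\cap\scrT^c$, a
 chain $Z$ in $\scrT^c$, and a point $p\in L\cap\scrT$ with
 \[
    \gamma\ =\ \partial Z\qquad\text{and}\qquad\wind(\gamma,p)\ \neq\ 0\,.
 \]
 As $Z$ is compact and $\scrT$ is closed, these conditions persist when we apply a
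 small rigid motion to $L$, $\gamma$, $Z$, and $p$, provided that $p$ remains in
 $\scrT$.
 We do this twice.

 First, rotate about $p$ so that the direction of $L$ is rational and complementary
 to the direction of every facet.
 This is possible because rational subspaces are dense in the Grassmannian, and the
 second condition is open and dense.
 After a monomial change of coordinates, $L$ is a fiber of $\pi$
 and~\eqref{Eq:generic} holds.
 Second, $\nu(V)$ is dense in $\scrT$, and the points of $\scrT$ with general image
 form a dense open subset of $\scrT$.
 So we may translate until $p=\nu(x_0)$, where $x_0\in V$ lies over a point $z_0$
 with $\nu(z_0)$ general.

 Choose a Laurent polynomial $f$ that equals $1$ at $x_0$ and vanishes on the rest
 of the finite set $V_{z_0}$, and let $\sum F_\sigma\,\sigma$ be the cycle of
 Lemma~\ref{L:cycle}.
 The plane $L=\pi^{-1}(\nu(z_0))$ meets $\scrT$ transversally at interior points of
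 facets, and our orientations give all these intersections the same sign.
 By Lemma~\ref{L:linking},
 \[
    \sum_{q\in L\cap\scrT}\wind(\gamma,q)\,F_{\sigma(q)}\ =\ 0\,.
 \]
 Evaluate this at $z_0$.
 By our choice of $f$, the value $F_{\sigma(q)}(z_0)=S_{\sigma(q)}(z_0)$ is $1$ for
 $q=p$ and is $0$ otherwise.
 As $\K$ has characteristic zero, we get $\wind(\gamma,p)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:cycle}$]
 Every nonempty open subset of $\R^d$ contains a ball of general points.
 By Lemma~\ref{L:Laurent}(1), two Laurent series are therefore equal if they converge
 to the same function over the general points of such a set.

 A point $w$ in the relative interior of a facet $\sigma$ lies in no other facet, so
 the series $F_w$ of Lemma~\ref{L:local} has sum $S_\sigma$ over the general points of
 $U_w$.
 Two such points $w,w'$ thus have $F_w=F_{w'}$ whenever $U_w$ meets $U_{w'}$.
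 The relative interior of $\sigma$ is connected, so $F_w$ is the same series
 $F_\sigma$ for all of its points.
 Every general point of $\pi(\sigma)$ is the image of one of these points, so
 $F_\sigma$ converges to $S_\sigma$ as claimed.

 Now let $w$ lie in the relative interior of a polyhedron $\tau$ of dimension
 $d{-}1$, so that the facets containing $w$ are those containing $\tau$.
 The hyperplane spanned by $\pi(\tau)$ cuts $U_w$ into open halves $U^+$ and $U^-$.
 After shrinking $U_w$, the image of each facet $\sigma\supset\tau$ contains one half
 and misses the other.
 Let $\Sigma^\pm$ be the set of those facets $\sigma\supset\tau$ whose image contains
 $U^\pm$.
 Over the general points of $U^+$, the partial trace $S_\sigma$ is the sum of
 $F_\sigma$ if $\sigma\in\Sigma^+$ and is zero if $\sigma\in\Sigma^-$.
 The same holds with the signs exchanged.
 Applying Lemma~\ref{L:local} over each half gives the equalities of series
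 \[
    \sum_{\sigma\in\Sigma^+}F_\sigma\ =\ F_w\ =\ \sum_{\sigma\in\Sigma^-}F_\sigma\,.
 \]
 The facets in $\Sigma^+$ induce one orientation on $\tau$ and those in $\Sigma^-$
 induce the other, so this is the cycle condition at $\tau$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
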